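\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\GP}{GP}

\title{A Short Proof of the Freiheitssatz\\ for Generic Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Freiheitssatz for generic Poisson algebras in characteristic zero, a theorem of Kolesnikov, Makar-Limanov and Shestakov, by adjoining one root of one polynomial to a field of rational functions.

\medskip
\noindent\emph{Key words:} Freiheitssatz; generic Poisson algebra; normal word; extension of derivations

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 17A30; 17A50; 17B63
\end{abstract}

\section{Introduction}

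Magnus~\cite{Magnus} proved that if a group is defined by one cyclically reduced relator involving a generator~$x$, then the remaining generators freely generate a free subgroup. Analogues of this Freiheitssatz are known for nonassociative algebras~\cite{Zhukov}, for their commutative and anti-commutative versions~\cite{Sh62a}, for Lie algebras~\cite{Sh62b}, and for right-symmetric algebras~\cite{KMLU}. In characteristic zero it also holds for associative algebras~\cite{ML} and for Poisson algebras~\cite{MLU}.

All algebras below are taken over a field $\Bbbk$, which has characteristic zero except in Remark~\ref{rem:p}.

Omitting the Jacobi identity from the axioms of Poisson algebras leads to the following notion, due to Shestakov~\cite{Shest2000}. A \emph{generic Poisson algebra}, or \emph{$\GP$-algebra}, is a commutative associative algebra with~$1$ carrying a bilinear bracket such that
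\[
\{a,a\}=0,\qquad \{a,bc\}=\{a,b\}c+\{a,c\}b.
\]
Subalgebras contain~$1$ and homomorphisms preserve it. We write $\GP(X)$ for the free $\GP$-algebra on a set~$X$, and $(f)$ for the ideal generated by~$f$ with respect to both operations.

Kolesnikov, Makar-Limanov and Shestakov~\cite{KMLS} established the Freiheitssatz for this variety: $(f)\cap\GP(X)=0$ whenever $f\in\GP(X\cup\{x\})\setminus\GP(X)$. Their argument, like that of~\cite{MLU}, solves the equation $f=0$ in a family of algebras fixed in advance. These algebras are built from algebraically closed differential fields, and one has to show that they satisfy no common nontrivial polynomial identity. This is done by adapting the method of Farkas~\cite{Farkas}, and it requires classifying the multilinear anti-commutative polynomials that are derivations in every variable. We know of no other proof in the literature.

Here we choose the bracket after $f$ is given. The free $\GP$-algebra is a polynomial ring whose variables are nonassociative words. Among the variables of~$f$ that contain~$x$ we take a longest one,~$w$, and solve $f=0$ for~$w$ as an ordinary algebraic equation. Since there is no Jacobi identity to check, the brackets of all the other variables may be prescribed at will in the resulting field. We give them their old values, with the root in place of~$w$. A bracket with~$w$ as an argument is never needed to evaluate $f$ or an element of $\GP(X)$, and the theorem follows. Polynomial identities, differential ideals and differential closures play no role.

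The ingredients are classical. Singling out a leading word goes back to Zhukov~\cite{Zhukov} and Shirshov~\cite{Sh62a}. Treating an equation as an algebraic equation for its highest derivative is standard in differential algebra~\cite{Ritt}, and it is used in~\cite{MLU} once the Poisson equation has been turned into a partial differential equation. The two lemmas in Section~\ref{sec:prelim} are known as well; we prove them so that nothing has to be quoted. What is new is the construction in Section~\ref{sec:main}, which applies these ideas directly to the free algebra. It does not cover ordinary Poisson algebras, because the bracket it produces need not be a Lie bracket.

\section{Generic Poisson fields and free algebras}\label{sec:prelim}

\subsection{Brackets with prescribed values}

The first lemma is a form of the fact that derivations extend to separable algebraic extensions; see~\cite{LSM} for the case of biderivations.

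\begin{lemma}\label{lem:bracket}
Let $V$ be a set of indeterminates with a linear order~$\prec$, and let $K=\Bbbk(V)(\theta)$, where $\theta$ is algebraic over $\Bbbk(V)$. Choose any element $c_{uv}\in K$ for each pair $u\prec v$ in~$V$. Then $K$ is a $\GP$-algebra under a bracket $[\cdot,\cdot]$ such that $[u,v]=c_{uv}$ for all $u\prec v$.
\end{lemma}

\begin{proof}
For $h\in\Bbbk(V)[t]$ and $v\in V$, write $h'=\partial h/\partial t$ and $h_v=\partial h/\partial v$. Let $m$ be the minimal polynomial of~$\theta$ over $\Bbbk(V)$. As the characteristic is zero, $m'(\theta)\ne0$. Put
\[
\partial_v\bigl(h(\theta)\bigr)=h_v(\theta)-\frac{m_v(\theta)}{m'(\theta)}\,h'(\theta).
\]
The right-hand side is $\Bbbk$-linear in~$h$ and obeys the product rule. It vanishes for $h=m$, and hence for every multiple of~$m$, because $m(\theta)=0$. Thus $\partial_v$ is a well-defined derivation of~$K$, and $\partial_v(u)=\delta_{uv}$ for $u\in V$.

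The coefficients of $h$ and $m$ involve only finitely many elements of~$V$. So for each $a\in K$ we have $\partial_v(a)=0$ for all but finitely many~$v$, and the sum
\[
[a,b]=\sum_{u\prec v}c_{uv}\bigl(\partial_u(a)\,\partial_v(b)-\partial_v(a)\,\partial_u(b)\bigr)
\]
is finite. It is bilinear, vanishes for $a=b$, is a derivation in~$b$, and takes the required values.
\end{proof}

\subsection{Normal words}

A \emph{word} in an alphabet~$Y$ is either a letter of~$Y$ or a formal expression $\{u,v\}$, where $u$ and $v$ are words. Its \emph{length} is the number of occurrences of letters in it. The \emph{proper subwords} of $\{u,v\}$ are $u$, $v$, and the proper subwords of $u$ and~$v$; a letter has none.

Fix any linear order $\prec$ on the set of words. Following Shirshov~\cite{Sh54}, call a word \emph{normal} if it is a letter or has the form $\{u,v\}$ with $u$, $v$ normal and $u\prec v$. Let $U$ be the set of normal words. For $X\subseteq Y$, let $U_X$ consist of those normal words whose letters all lie in~$X$.

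Regard the elements of $U$ as independent commuting variables. Sending each word to its value in $\GP(Y)$ defines a homomorphism of commutative algebras $\varepsilon\colon\Bbbk[U]\to\GP(Y)$. The following description of the free algebra is due to Shestakov~\cite{Shest1993}; see also~\cite{KSU}.

\begin{lemma}\label{lem:free}
The map $\varepsilon$ is bijective. For every $X\subseteq Y$, it takes $\Bbbk[U_X]$ onto the subalgebra $\GP(X)$ generated by~$X$.
\end{lemma}

\begin{proof}
If $u,v\in U_X$, then $\{\varepsilon(u),\varepsilon(v)\}$ is either $0$ or $\pm\varepsilon(s)$ for some $s\in U_X$. By the Leibniz rule, $\varepsilon(\Bbbk[U_X])$ is closed under the bracket, so it equals $\GP(X)$. Taking $X=Y$ shows that $\varepsilon$ is surjective.

Now apply Lemma~\ref{lem:bracket} to $K=\Bbbk(U)$, taking for $c_{uv}$ the variable $\{u,v\}\in U$. Let $\psi\colon\GP(Y)\to K$ be the $\GP$-homomorphism fixing every letter. By induction on length, $\psi\varepsilon(u)=u$ for all $u\in U$. Hence $\psi\varepsilon$ is the inclusion $\Bbbk[U]\subseteq\Bbbk(U)$, and $\varepsilon$ is injective.
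\end{proof}

From now on we identify $\GP(Y)$ with $\Bbbk[U]$ and $\GP(X)$ with $\Bbbk[U_X]$.

\section{The Freiheitssatz}\label{sec:main}

\begin{theorem}[\cite{KMLS}]\label{thm:main}
Let $\Bbbk$ be a field of characteristic zero, let $X$ be any set, and let $x\notin X$. If $f\in\GP(X\cup\{x\})$ and $f\notin\GP(X)$, then $(f)\cap\GP(X)=0$.
\end{theorem}

\begin{proof}
Put $Y=X\cup\{x\}$ and view $f$ as a polynomial in $\Bbbk[U]$. Since $f\notin\Bbbk[U_X]$, some of the variables occurring in~$f$ are words containing~$x$. Let $w$ be one of greatest length among these, and put
\[
V=U\setminus\{w\},\qquad S=\{s\in U \mid w\text{ is not a proper subword of }s\}.
\]
A word having $w$ as a proper subword contains~$x$ and is longer than~$w$. Such a word is neither a variable of~$f$ nor an element of~$U_X$. Therefore
\begin{equation}\label{eq:S}
f\in\Bbbk[S],\qquad \GP(X)\subseteq\Bbbk[S].
\end{equation}

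As a polynomial in~$w$ with coefficients in $\Bbbk[V]$, the element $f$ has positive degree. Let $\theta$ be a root of this polynomial in an extension of $\Bbbk(V)$, and let $K=\Bbbk(V)(\theta)$. Let $\pi\colon\Bbbk[U]\to K$ be the homomorphism of commutative algebras that sends $w$ to~$\theta$ and fixes every element of~$V$. Since $U_X\subseteq V$, we have
\begin{equation}\label{eq:pi}
\pi(f)=0,\qquad \pi\text{ is injective on }\GP(X).
\end{equation}
By Lemma~\ref{lem:bracket}, the field $K$ is a $\GP$-algebra under a bracket satisfying
\begin{equation}\label{eq:table}
[u,v]=\pi(\{u,v\})\qquad\text{for all } u,v\in V \text{ with } u\prec v.
\end{equation}
Let $\varphi\colon\GP(Y)\to K$ be the $\GP$-homomorphism with $\varphi(y)=\pi(y)$ for every letter $y\in Y$.

We claim that $\varphi(s)=\pi(s)$ for all $s\in S$, and argue by induction on length. For letters this is the definition of~$\varphi$. Otherwise $s=\{u,v\}$ with $u$, $v$ normal and $u\prec v$. As $w$ is not a proper subword of~$s$, both $u$ and $v$ lie in~$S$ and differ from~$w$. By induction, $\varphi(u)=\pi(u)=u$ and $\varphi(v)=\pi(v)=v$. Now \eqref{eq:table} gives
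\[
\varphi(s)=[\varphi(u),\varphi(v)]=[u,v]=\pi(s),
\]
as claimed.

Both $\varphi$ and $\pi$ are homomorphisms of commutative algebras, so they agree on $\Bbbk[S]$. By \eqref{eq:S} and~\eqref{eq:pi}, $\varphi(f)=0$ and $\varphi$ is injective on $\GP(X)$. Since $\varphi$ preserves both operations, $(f)\subseteq\ker\varphi$, and hence $(f)\cap\GP(X)=0$.
\end{proof}

Thus the field $K$ is a $\GP$-extension of $\GP(X)$ in which $\varphi(x)$ solves the equation $f=0$. Outside $\Bbbk[S]$ the maps $\varphi$ and $\pi$ may differ.

\begin{example}
Let $X=\{y\}$, $x\prec y$, and $f=\{x,y\}^2-x$. Then $w=\{x,y\}$, $\theta=\sqrt{x}$, and $[x,y]=\sqrt{x}$ in~$K$. Up to sign, $\pi(\{w,y\})$ is one of the indeterminates in~$V$, whereas
\[
\varphi(\{w,y\})=[\sqrt{x},y]=\frac{[x,y]}{2\sqrt{x}}=\frac12 .
\]
This is exactly the value needed to annihilate $\{f,y\}=2w\{w,y\}-w$. The Leibniz rule in~$K$ takes care of all such consequences of $f=0$, so the proof never has to list them.
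\end{example}

\begin{remark}\label{rem:p}
The characteristic was used only to ensure that $m'(\theta)\ne0$. Suppose that $\Bbbk$ has characteristic $p>0$ and that the degree of~$f$ in~$w$ is prime to~$p$. Then some irreducible factor of~$f$ in $\Bbbk(V)[w]$ has degree prime to~$p$ and is therefore separable. Taking $\theta$ to be a root of this factor, we again obtain $(f)\cap\GP(X)=0$. Some restriction on~$f$ is necessary, as it is for Poisson algebras~\cite{MLU}: for $X=\{y,z\}$ and $f=x^p-y$, the ideal $(f)$ contains the nonzero element $\{z,f\}=-\{z,y\}$ of $\GP(X)$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Farkas}
Farkas D.R., Poisson polynomial identities, \emph{Comm. Algebra} \textbf{26} (1998), 401--416.

\bibitem{KSU}
Kaygorodov I., Shestakov I., Umirbaev U., Free generic Poisson fields and algebras, \emph{Comm. Algebra} \textbf{46} (2018), 1799--1812.

\bibitem{KMLS}
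Kolesnikov P.S., Makar-Limanov L.G., Shestakov I.P., The Freiheitssatz for generic Poisson algebras, \emph{SIGMA} \textbf{10} (2014), 115, 15~pages, arXiv:1405.7122.

\bibitem{KMLU}
Kozybaev D., Makar-Limanov L., Umirbaev U., The Freiheitssatz and the automorphisms of free right-symmetric algebras, \emph{Asian-Eur. J. Math.} \textbf{1} (2008), 243--254, arXiv:0807.0608.

\bibitem{LSM}
Le\'on S\'anchez O., Moosa R., Commutative bidifferential algebra, arXiv:2111.03475.

\bibitem{Magnus}
Magnus W., \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), \emph{J.~Reine Angew. Math.} \textbf{163} (1930), 141--165.

\bibitem{ML}
Makar-Limanov L., Algebraically closed skew fields, \emph{J.~Algebra} \textbf{93} (1985), 117--135.

\bibitem{MLU}
Makar-Limanov L., Umirbaev U., The Freiheitssatz for Poisson algebras, \emph{J.~Algebra} \textbf{328} (2011), 495--503, arXiv:1004.2747.

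\bibitem{Ritt}
Ritt J.F., Differential algebra, \emph{Amer. Math. Soc. Colloq. Publ.}, Vol.~33, Amer. Math. Soc., New York, 1950.

\bibitem{Shest1993}
Shestakov I.P., Quantization of Poisson superalgebras and speciality of Jordan Poisson superalgebras, \emph{Algebra i Logika} \textbf{32} (1993), 571--584.

\bibitem{Shest2000}
Shestakov I.P., Speciality problem for Malcev algebras and Poisson Malcev algebras, in Nonassociative Algebra and its Applications (S\~ao Paulo, 1998), \emph{Lecture Notes in Pure and Appl. Math.}, Vol.~211, Dekker, New York, 2000, 365--371.

\bibitem{Sh54}
Shirshov A.I., Subalgebras of free commutative and free anticommutative algebras, \emph{Mat. Sb.} \textbf{34(76)} (1954), 81--88.

\bibitem{Sh62a}
Shirshov A.I., Some algorithmic problems for $\varepsilon$-algebras, \emph{Sibirsk. Mat. Zh.} \textbf{3} (1962), 132--137.

\bibitem{Sh62b}
Shirshov A.I., Some algorithmic problems for Lie algebras, \emph{Sibirsk. Mat. Zh.} \textbf{3} (1962), 292--296.

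\bibitem{Zhukov}
Zhukov A.I., Reduced systems of defining relations in non-associative algebras, \emph{Mat. Sb.} \textbf{27(69)} (1950), 267--280.

\end{thebibliography}

\end{document}
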